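# Fully Abstract Compositional Model Checking with String Diagrams of MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe, Eberhart, Asada and Hasuo solve string diagrams of Markov decision processes by a compact closed functor that ranges over memoryless schedulers. We give a compact closed solution functor for *all* schedulers, with no termination assumption. We prove it *fully abstract*: it is the coarsest compositional semantics of optimal expected rewards. Its equality is $\Pi^0_1$-complete, even against one fixed Markov chain. Finite optima can still be computed exactly by a family of finitary functors, whose first member is the earlier functor. Comparing the optima of two diagrams with shared components is 2EXPTIME-complete. Both lower bounds come from an exact simulation of Turing machines by value iteration.

## 1 Introduction

*Compositional model checking* analyzes a large model through its parts. Each part is replaced by a summary, and summaries are combined in the way the parts are. For Markov decision processes (MDPs), Watanabe, Eberhart, Asada and Hasuo [15] carry this out in the language of *string diagrams*. Their target is the optimal expected reward collected from a given entrance to a given exit. Their main theorem provides a compact closed functor $\mathcal S\colon\mathbf{oMDP}\to\mathbb S$, so that

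$$\mathcal S(\mathcal A;\mathcal B)=\mathcal S(\mathcal A);\mathcal S(\mathcal B),\qquad \mathcal S(\mathcal A\oplus\mathcal B)=\mathcal S(\mathcal A)\oplus\mathcal S(\mathcal B).$$

The summary $\mathcal S(\mathcal A)$ lists the reachability probabilities and expected rewards of the *memoryless* deterministic schedulers. The authors point out that their treatment of loops depends on this restriction, and they justify it by assuming almost-sure termination. The restriction is harmless when the target exit itself is reached almost surely under every scheduler. With two exits it can lose an arbitrarily large factor, even in a terminating MDP (Example 2.3). They also identify the challenge of *granularity*, which is to find the smallest summaries that still compose.

We remove the restriction and the assumption, and we settle the granularity question for the resulting problem.

1. **Compositionality** (Theorem 4.2). There is a compact closed functor $\mathcal V\colon\mathbf{oMDP}\to\mathbb V$ that yields the optimal expected reward over all history-dependent randomized schedulers, for every open MDP.
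2. **Full abstraction** (Theorem 4.4). We have $\mathcal V(\mathcal A)=\mathcal V(\mathcal B)$ exactly when no surrounding diagram distinguishes $\mathcal A$ from $\mathcal B$.
3. **Finite computation** (Theorem 4.7). For integer rewards there are compact closed functors $\mathcal S_0=\mathcal S,\mathcal S_1,\mathcal S_2,\dots$ with finite summaries. For rational probabilities and a finite optimum, $\mathcal S_K$ is exact from a computable $K$ on.
4. **Undecidability** (Theorem 5.3). Equality under $\mathcal V$ is $\Pi^0_1$-complete. Thus no solution functor is both fully abstract and decidable.
5. **Complexity** (Theorem 5.4). Comparing the optima of two diagrams with shared components is 2EXPTIME-complete.

**Granularity of Semantics.** A reward counts only if the run reaches the target exit. A scheduler that has collected much should therefore take fewer risks. The worth of leaving a component through an exit is then a convex function of the reward collected so far, which we call a *utility*. The functor $\mathcal V$ records how a component turns utilities at its exits into utilities at its entrances. Compositionality follows by standard fixed-point arguments. Full abstraction depends on admitting exactly those utilities that finite contexts can approximate from below.

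**Exact Simulation by Value Iteration.** The main technical step is Lemma 5.1. A Bellman operator has only maxima and averages, so it cannot subtract. Balaji et al. [2] work around this with an offset that depends on the computation. We use an offset that is an explicit quadratic function of the current configuration. As a result the *sign* of one coordinate shows whether a machine has accepted. This also settles two problems on value iteration left open in [2,14] (Corollary 5.2).

**Related Work.** The closest work is [15], whose syntax and use of the Int construction [9] we keep. Its successors [16,17] treat reachability probabilities, for which memoryless schedulers suffice. They summarize components by Pareto curves, and [17] passes numerical weights from exits to entrances. Our utilities extend those weights to functions of the collected reward.

The target quantity is known as a *partial expectation*. For monolithic MDPs, the need for memory and an exponential-time algorithm are due to [4]; see also [1,13]. The threshold problem is shown PSPACE-hard in [13], and Appendix A proves it EXPTIME-complete. Least fixed points of expectation transformers [12] and Bellman equations that carry the collected reward [3] are established tools.

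Trace refinement and trace equivalence of labelled MDPs are undecidable [6]. There an observer sees a whole word, whereas our contexts see only an exit and one number, through convex tests. In Lemma 5.1, the encoding of stacks as numbers is classical [11]. So is the use of a paraboloid to select a nearest point by a linear maximum [5].

**Notations.** We write $[m]=\{1,\dots,m\}$ and $x^+=\max(x,0)$, and we let $0\cdot\infty=0$. Disjoint union is $+$ and least fixed points are written $\mu$. A map of complete lattices is *continuous* if it preserves suprema of increasing sequences. Numbers in inputs are written in binary.

## 2 String Diagrams of MDPs

We recall the syntax of [15] and state the problem for general schedulers. Fix a finite set $A$ of at least two actions.

### 2.1 Open MDPs and Their Composition

**Definition 2.1 (roMDP [15]).** A *rightward open MDP* $\mathcal A\colon m\to n$ has entrances $[m]$, exits $[n]$, and the following data:

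- a finite set $Q$ of positions and an entry function $E\colon[m]\to Q+[n]$;
- probabilities $P\colon Q\times A\times(Q+[n])\to[0,1]$ with $\sum_tP(s,a,t)\in\{0,1\}$;
- rewards $R\colon Q\to[0,\infty)$.

Each exit is an immediate successor of at most one entrance or position–action pair (*unique access*).

An action is *enabled* at $s$ if its probabilities sum to $1$. We call $\mathcal A$ a *Markov chain* if, at each position, all enabled actions have the same distribution. It is *rational* if $P$ and $R$ are.

The composite $\mathcal A;\mathcal B$ redirects everything that leads to exit $k$ of $\mathcal A$ to $E^{\mathcal B}(k)$. The sum $\mathcal A\oplus\mathcal B$ is the disjoint union.

For $\mathcal A\colon l+m\to l+n$ and $t\in Q+[l+n]$, let $E^*(t)$ be the first term of $t,E(t),E(E(t)),\dots$ outside $[l]$, if there is one. The trace $\mathrm{tr}(\mathcal A)\colon m\to n$ drops the first $l$ entrances and exits, and redirects everything that leads to $t$ to $E^*(t)$. Unique access ensures that $E^*(t)$ exists wherever it is needed.

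Up to isomorphism, roMDPs form a traced symmetric monoidal category (TSMC) $\mathbf{roMDP}$ [15]. The Int construction [9] turns TSMCs into compact closed categories, and traced symmetric monoidal functors into compact closed functors. *Open MDPs* are the arrows of $\mathbf{oMDP}=\mathrm{Int}(\mathbf{roMDP})$. An arrow $(m_{\mathbf r},m_{\mathbf l})\to(n_{\mathbf r},n_{\mathbf l})$ is an roMDP $m_{\mathbf r}+n_{\mathbf l}\to n_{\mathbf r}+m_{\mathbf l}$. The operations $;$ and $\oplus$ of $\mathbf{oMDP}$ are built from those of $\mathbf{roMDP}$, swaps and the trace.

When we describe an roMDP informally, a choice among several alternatives stands for a binary tree of zero-reward positions. We also insert a zero-reward position in front of an exit whenever unique access requires it.

### 2.2 Schedulers and Optimal Expected Rewards

A *path* from $t\in Q+[n]$ is a sequence $\pi=s_1a_1\cdots s_ka_ks_{k+1}$ with $k\ge0$ and $s_1=t$. Here $s_1,\dots,s_k$ are positions, the $a_d$ are actions, and $\mathrm{ex}(\pi)=s_{k+1}$ is an exit. A *scheduler* $\sigma$ maps each history $s_1a_1\cdots s_d$ to a distribution on $A$. Put

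$$\mathrm{Pr}^\sigma(\pi)=\prod_{d=1}^k\sigma(s_1a_1\cdots s_d)(a_d)\,P(s_d,a_d,s_{d+1}),\qquad \mathrm{Rw}(\pi)=\sum_{d=1}^kR(s_d).$$

An roMDP is *terminating* if every scheduler that uses only enabled actions reaches an exit almost surely.

**Definition 2.2 (optimal expected reward).** For an entrance $i$ and an exit $j$,

$$\mathrm{Opt}(\mathcal A,i,j)=\sup_\sigma\sum_{\pi\text{ from }E(i),\ \mathrm{ex}(\pi)=j}\mathrm{Pr}^\sigma(\pi)\,\mathrm{Rw}(\pi)\ \in[0,\infty].$$

The sum is the expected reward of [15]. Only the range of $\sigma$ has changed.

**Example 2.3.** Take one position $s$ with reward $1$. Action $a$ leads to exit $1$. Action $b$ leads to exit $2$ with probability $1/N$ and returns to $s$ otherwise. This roMDP is terminating. For exit $1$, the two memoryless deterministic schedulers earn $1$ and $0$. Playing $b$ exactly $N-1$ times and then $a$ earns $N(1-1/N)^{N-1}\ge N/e$.

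We use the following known result on monolithic MDPs. To apply it, send disabled actions and all exits other than $j$ to a failure state.

**Proposition 2.4 ([4]; [13, §3]).** *For a rational roMDP, one can decide in exponential time whether $\mathrm{Opt}(\mathcal A,i,j)$ is finite, and compute it if so. Suppose that it is finite and that the rewards are integers. Then, for a computable $K$, it is attained by a deterministic scheduler that depends only on the current position and on $\min(K,x)$, where $x$ is the reward collected so far.*

## 3 Decomposition Equalities for Open MDPs

The decomposition equalities of [15] concern Markov chains, that is, one fixed scheduler. We prove equalities that hold after optimizing over all schedulers.

**Definition 3.1 (utility).** A *line* is a function $x\mapsto px+r$ on $[0,\infty)$ with $p>0$ and $r\ge0$. A *utility* is a pointwise supremum of a set of lines, with values in $[0,\infty]$. The empty set gives the utility $0$. A utility is *polygonal* if it is the supremum of finitely many lines with rational coefficients.

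Utilities form a complete lattice $U$ with pointwise suprema. It is closed under sums, nonnegative scalar multiples, and shifts $u\mapsto u(\,\cdot+\rho)$ with $\rho\ge0$. These operations are continuous.

Every line is the supremum of the rational lines below it, and there are countably many rational lines. Hence every utility is the supremum of an increasing sequence of polygonal ones.

**Definition 3.2 (transformer of an roMDP).** For $\mathcal A\colon m\to n$, $u\in U^n$ and $t\in Q+[n]$, let

$$W_u(t)(x)=\sup_\sigma\sum_{\pi\text{ from }t}\mathrm{Pr}^\sigma(\pi)\;u_{\mathrm{ex}(\pi)}\bigl(x+\mathrm{Rw}(\pi)\bigr),\qquad \mathcal V_{\mathbf r}(\mathcal A)(u)_i=W_u(E(i)).$$

Let $\iota_j\in U^n$ have the line $x\mapsto x$ in coordinate $j$ and $0$ elsewhere. Then

$$\mathrm{Opt}(\mathcal A,i,j)=\mathcal V_{\mathbf r}(\mathcal A)(\iota_j)_i(0).\tag{1}$$

**Lemma 3.3 (Bellman equation).** *For $w\in U^Q$, let $[w,u]$ be the combined family indexed by $Q+[n]$, and put*

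$$B_u(w)_s(x)=\max_{a\in A}\sum_tP(s,a,t)\,[w,u]_t\bigl(x+R(s)\bigr).$$

*Then $(W_u(s))_{s\in Q}=\mu B_u$. Moreover, $\mathcal V_{\mathbf r}(\mathcal A)$ is a continuous map $U^n\to U^m$.*

*Proof.* By the closure properties of $U$, the map $(u,w)\mapsto B_u(w)$ takes values in $U^Q$ and is continuous.

Define $W^k_u$ like $W_u$, using only paths with at most $k$ positions. Then $W_u^k(j)=u_j$ for exits $j$, and $W^0_u=0$ on $Q$. After the first action $a$ and successor $t$, a scheduler can continue arbitrarily, and it can do so independently for different pairs $(a,t)$. Randomizing the first action only forms an average. Hence $W^{k+1}_u=B_u(W^k_u)$ on $Q$.

Exchanging the suprema over $k$ and $\sigma$ gives $W_u=\sup_kB_u^k(0)=\mu B_u$ on $Q$. This is a supremum of continuous functions of $u$, so it is continuous in $u$. ∎

**Proposition 3.4 (decomposition equalities).** *For roMDPs of matching types,*

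$$\mathcal V_{\mathbf r}(\mathcal A;\mathcal B)=\mathcal V_{\mathbf r}(\mathcal A)\circ\mathcal V_{\mathbf r}(\mathcal B),\qquad \mathcal V_{\mathbf r}(\mathcal A\oplus\mathcal B)=\mathcal V_{\mathbf r}(\mathcal A)\times\mathcal V_{\mathbf r}(\mathcal B).$$

*For $\mathcal A\colon l+m\to l+n$, write $\mathcal V_{\mathbf r}(\mathcal A)=(f_1,f_2)\colon U^l\times U^n\to U^l\times U^m$. Then*

$$\mathcal V_{\mathbf r}(\mathrm{tr}(\mathcal A))(u)=f_2\bigl(\mu v.\,f_1(v,u),\,u\bigr).\tag{2}$$

*Proof.* We use Lemma 3.3 and Bekić's theorem [18]. The latter says that the least solution of a continuous system with two blocks of unknowns can be found by solving for either block in terms of the other and then substituting.

The Bellman equation of $\mathcal A\oplus\mathcal B$ splits into two independent systems.

In the Bellman equation of $\mathcal A;\mathcal B$, the block for $\mathcal B$ is the equation of $\mathcal B$ with utilities $u$. Once that block is solved, the other is the equation of $\mathcal A$ with utilities $\mathcal V_{\mathbf r}(\mathcal B)(u)$.

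For the trace, fix $u$ and consider the following system in $w\in U^Q$ and $v\in U^l$:

$$w=B_{(v,u)}(w),\qquad v_k=[w,v,u]_{E(k)}\quad(k\in[l]).$$

Let $(w^*,v^*)$ be its least solution, and put $z_i=[w^*,v^*,u]_{E(l+i)}$.

Solving for $w$ first gives $v^*=\mu v.f_1(v,u)$ and $z=f_2(v^*,u)$.

Solving for $v$ first gives $v_k=[w,u]_{E^*(k)}$ if $E^*(k)$ exists, with exits renumbered, and $v_k=0$ otherwise. Substituting this into the first block gives the Bellman equation of $\mathrm{tr}(\mathcal A)$. So $w^*$ is its least solution, and

$$z_i=[w^*,u]_{E^*(E(l+i))}=\mathcal V_{\mathbf r}(\mathrm{tr}(\mathcal A))(u)_i.$$

The two descriptions of $z$ prove (2). ∎

In (2), every pass through the loop is optimized afresh. This accommodates schedulers that behave differently on different passes, which is the obstacle noted in [15].

## 4 Semantic Categories and Solution Functors

### 4.1 Semantic Category of Utility Transformers

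**Definition 4.1 ($\mathbb V_{\mathbf r}$ and $\mathbb V$).** The objects of $\mathbb V_{\mathbf r}$ are the natural numbers. An arrow $m\to n$ is a continuous map $U^n\to U^m$. We put $f;g=f\circ g$ and $f\oplus g=f\times g$. Swaps permute coordinates, and the trace is the right-hand side of (2). We let $\mathbb V=\mathrm{Int}(\mathbb V_{\mathbf r})$.

Complete lattices and continuous maps form a TSMC under products and this least-fixed-point trace [8]. The TSMC axioms are self-dual, so $\mathbb V_{\mathbf r}$ is a TSMC and $\mathbb V$ is compact closed. We order parallel arrows pointwise. All operations of $\mathbb V_{\mathbf r}$, and hence those of $\mathbb V$, are monotone.

**Theorem 4.2 (compositionality for all schedulers).** *The assignment $\mathcal V=\mathrm{Int}(\mathcal V_{\mathbf r})$ is a compact closed functor $\mathbf{oMDP}\to\mathbb V$. In particular,*

$$\mathcal V(\mathcal A;\mathcal B)=\mathcal V(\mathcal A);\mathcal V(\mathcal B),\qquad\mathcal V(\mathcal A\oplus\mathcal B)=\mathcal V(\mathcal A)\oplus\mathcal V(\mathcal B).$$

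*For every open MDP $\mathcal A$, terminating or not, $\mathcal V(\mathcal A)$ determines $\mathrm{Opt}(\mathcal A,i,j)$ by (1).*

*Proof.* The assignment $\mathcal V_{\mathbf r}$ is invariant under isomorphism. Identities and swaps have no positions, so it sends them to the corresponding permutations of coordinates. By Proposition 3.4 it is a traced symmetric monoidal functor. Now apply Int. ∎

### 4.2 Full Abstraction

A *context* $C[-]$ is a well-typed term built from open MDPs and a hole using $;$ and $\oplus$. For parallel open MDPs, write $\mathcal A\sqsubseteq\mathcal B$ if

$$\mathrm{Opt}(C[\mathcal A],i,j)\le\mathrm{Opt}(C[\mathcal B],i,j)\qquad\text{for all }C,i,j.$$

**Lemma 4.3 (tests).** *Let $u\in U^n$ consist of polygonal utilities with slopes at most $1$. There is an acyclic rational roMDP $\mathcal T_u\colon n\to2$ such that every $\mathcal A\colon m\to n$ satisfies*

$$\mathrm{Opt}(\mathcal A;\mathcal T_u,\,i,\,1)=\mathcal V_{\mathbf r}(\mathcal A)(u)_i(0).$$

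*Proof.* From entrance $j$, the scheduler picks one of the lines $px+r$ of $u_j$. The run collects reward $r/p$. It then takes exit $1$ with probability $p$ and exit $2$ otherwise. If $u_j=0$, the run goes directly to exit $2$.

Since $p(x+r/p)=px+r$, we have $\mathcal V_{\mathbf r}(\mathcal T_u)(\iota_1)=u$. Apply (1) and Proposition 3.4. ∎

This lemma is the reason for requiring $p>0$ in Definition 3.1.

**Theorem 4.4 (full abstraction).** *For parallel open MDPs, $\mathcal V(\mathcal A)\le\mathcal V(\mathcal B)$ if and only if $\mathcal A\sqsubseteq\mathcal B$. If these conditions fail, some test $\mathcal T_u$ witnesses the failure.*

*Proof.* Suppose $\mathcal V(\mathcal A)\le\mathcal V(\mathcal B)$. Theorem 4.2 and monotonicity give $\mathcal V(C[\mathcal A])\le\mathcal V(C[\mathcal B])$ for every context. Then (1) gives $\mathcal A\sqsubseteq\mathcal B$.

Conversely, view both open MDPs as roMDPs, and suppose

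$$\mathcal V_{\mathbf r}(\mathcal A)(u)_i(x)>\mathcal V_{\mathbf r}(\mathcal B)(u)_i(x).$$

By shifting $u$ we may take $x=0$. Write $u$ as the supremum of an increasing sequence of polygonal tuples $u^k$. By continuity, some $k$ satisfies

$$\mathcal V_{\mathbf r}(\mathcal A)(u^k)_i(0)>\mathcal V_{\mathbf r}(\mathcal B)(u)_i(0)\ge\mathcal V_{\mathbf r}(\mathcal B)(u^k)_i(0).$$

Both transformers commute with positive scalars, so we may rescale $u^k$ to have slopes at most $1$. Lemma 4.3 then gives

$$\mathrm{Opt}(\mathcal A;\mathcal T_{u^k},i,1)>\mathrm{Opt}(\mathcal B;\mathcal T_{u^k},i,1).$$

These composites in $\mathbf{roMDP}$ arise from one context in $\mathbf{oMDP}$: bend the leftward wires of the hole using units, counits and swaps, and then attach $\mathcal T_{u^k}$. ∎

**Corollary 4.5 (the coarsest solution).** *Let $\mathcal F$ be any functor on $\mathbf{oMDP}$ that preserves $\oplus$. Suppose that parallel open MDPs with equal $\mathcal F$-values have equal optimal expected rewards. Then, for parallel $\mathcal A$ and $\mathcal B$, $\mathcal F(\mathcal A)=\mathcal F(\mathcal B)$ implies $\mathcal V(\mathcal A)=\mathcal V(\mathcal B)$.*

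*Proof.* We have $\mathcal F(C[\mathcal A])=\mathcal F(C[\mathcal B])$ for all $C$. Hence $\mathcal A\sqsubseteq\mathcal B\sqsubseteq\mathcal A$. ∎

**Corollary 4.6 (Markov chains).** *Two parallel Markov chains have the same $\mathcal V$-value if and only if, from each entrance, they give the same joint subdistribution of the exit $J$ and the reward $X$.*

*Proof.* The subdistributions determine the transformer by Definition 3.2.

Conversely, for $c\ge0$ put the utility $\max\{x,(x+c)/2\}$ at exit $j$ and $0$ elsewhere. The value at $0$ is $\frac12\mathbb E[(X+\max(X,c))\mathbf 1_{J=j}]$, which is finite for a finite Markov chain. Its right derivative in $c$ is $\frac12\Pr(J=j,\,X\le c)$. ∎

So a compositional semantics cannot summarize Markov chains by any fixed number $k$ of moments. The binomial distribution with parameters $(k+1,\frac12)$ has the same first $k$ moments whether it is conditioned on being even or on being odd.

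### 4.3 Finitary Solution Functors

We now extend the functor of [15] so that it computes the unrestricted optimum from finite data.

Write a pair of a probability and an expected reward as $p+r\eta$, where $\eta^2=0$. The category $\mathbb S^{\mathrm{MC}}_{\mathbf r}$ of [15] consists of matrices of such pairs, in which the probabilities are substochastic and $p=0$ implies $r=0$. Composition is matrix product and $\oplus$ is block sum. The trace of a block matrix is $M_{22}+\sum_{d\ge0}M_{21}M_{11}^dM_{12}$. Arrows of $\mathbb S_{\mathbf r}$ are sets of such matrices, with elementwise operations, and $\mathbb S=\mathrm{Int}(\mathbb S_{\mathbf r})$.

Let $\mathcal A$ have integer rewards, and let $K\in\mathbb N$. A *$K$-scheduler* is a map $\tau\colon Q\times\{0,\dots,K\}\to A$. At position $s$ with counter $c$, it plays $\tau(s,c)$ and updates the counter to $\min(K,c+R(s))$. Define

$$M^\tau_{(i,c),(j,c')}=\sum_\pi\mathrm{Pr}^{\tau,c}(\pi)\,\bigl(1+\mathrm{Rw}(\pi)\eta\bigr).$$

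Here $\pi$ ranges over the paths from $E(i)$ to $j$ that take the counter from $c$ to $c'$, and $\mathrm{Pr}^{\tau,c}$ refers to $\tau$ started with counter $c$.

Order the pairs $(i,c)$ lexicographically. Put $\mathcal S_K(m)=m(K+1)$, and let $\mathcal S_K(\mathcal A)$ be the finite set of all $M^\tau$.

**Theorem 4.7.** *Each $\mathcal S_K$ induces a compact closed functor from open MDPs with integer rewards to $\mathbb S$, and $\mathcal S_0$ agrees with $\mathcal S$. If $\mathcal A$ is rational and $\mathrm{Opt}(\mathcal A,i,j)$ is finite, then, for all $K$ above a computable bound, $\mathrm{Opt}(\mathcal A,i,j)$ is the largest $\eta$-coefficient of $\sum_{c}M_{(i,0),(j,c)}$ over $M\in\mathcal S_K(\mathcal A)$.*

*Proof.* A $K$-scheduler of $\mathcal A;\mathcal B$ or of $\mathcal A\oplus\mathcal B$ is a pair of $K$-schedulers of the components. The $K$-schedulers of $\mathrm{tr}(\mathcal A)$ are those of $\mathcal A$.

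Fix one such scheduler. Cut each path at the connecting wires that it crosses, and record the counter at each cut. Since $\eta^2=0$, the weight $\Pr(\pi)(1+\mathrm{Rw}(\pi)\eta)$ of a path is the product of the weights of its pieces. Summing over paths gives the product, block sum and trace formulas. Identities and swaps are preserved as well, so Int applies.

A $0$-scheduler is a memoryless deterministic scheduler, whence $\mathcal S_0=\mathcal S$. The last claim follows from Proposition 2.4. ∎

## 5 Computability and Complexity

The functor $\mathcal V$ is the coarsest solution, and the functors $\mathcal S_K$ have finite values. One would like a single functor that is fully abstract and has computable normal forms. We show that none exists, and then determine the cost of exact model checking.

### 5.1 Turing Machines in Value Iteration

A *sweeping machine* has finitely many control states, including an absorbing accepting state $q_f$. Its alphabet is $[g]$, with blank $1$. A configuration $(q,\alpha,\omega)$ consists of a state and two words. There is exactly one rule for each pair $(q,c)$ with $c\in\{0\}\cup[g]$:

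$$(q,c\alpha,\omega)\to(q',\alpha,c'\omega)\quad\text{if }c\ge1,\qquad\qquad(q,\varepsilon,\omega)\to(q',1\omega,\varepsilon)\quad\text{if }c=0.$$

Here $q'$ and $c'\in[g]$ depend only on $(q,c)$.

Such a machine sweeps back and forth over a tape and adds a blank at each turn. By marking the head position, it can perform one step of a one-tape Turing machine per round trip. Sweeping machines thus simulate Turing machines with quadratic overhead.

**Lemma 5.1 (exact simulation).** *For each sweeping machine there are a finite MDP $M$ with rational probabilities, a state $s_0$ of $M$, and a polynomial-time encoding $C\mapsto e(C)\in([-2,1]\cap\mathbb Q)^S$, where $S$ is the state set of $M$, with the following property. Let*

$$\Phi(y)_s=\max_a\sum_{s'}P(s,a,s')\,y_{s'}.$$

*For every run $C_0\to C_1\to\cdots$, the number $\Phi^t(e(C_0))_{s_0}$ is positive if $C_t$ is in state $q_f$, and negative otherwise.*

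*Proof.* **Encoding.** Let $\beta=3g+1\ge4$, and put $\langle c_1\cdots c_k\rangle=\sum_d3c_d\beta^{-d}\in[0,1)$. We regard $\xi=\langle\alpha\rangle$ and $\zeta=\langle\omega\rangle$ as functions of the configuration. Let $\chi_q$ be $1$ if the state is $q$ and $-1$ otherwise. Put

$$D=\{\pm1,\ \pm\zeta,\ \pm\zeta^2\}\cup\{\pm\chi_q\mid q\text{ a control state}\},\qquad S=\{0,1\}\times D,$$

$$e(C)_{(b,v)}=v(C)-(\xi(C)-b)^2\in[-2,1].$$

The *norm* of a linear combination of elements of $D$ is the sum of the absolute values of its coefficients. It bounds the absolute value of the combination at every configuration.

**Available averages.** Let $p\in[0,1]$, and let $L$ be a linear combination of norm at most $3\beta^2/4$. We claim that some distribution $\lambda$ on $S$ satisfies

$$L-\beta^2(\xi-p)^2=\beta^2\sum_{s\in S}\lambda_s\,e(\cdot)_s\tag{3}$$

at all configurations. Indeed,

$$-(\xi-p)^2=-(1-p)\xi^2-p(\xi-1)^2+p(1-p).$$

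The combination $L/\beta^2+p(1-p)$ has norm at most $1$. It therefore equals $\sum_v\rho_vv$ for a distribution $\rho$ on $D$, where any spare mass is split equally between $+1$ and $-1$. Take $\lambda_{(0,v)}=(1-p)\rho_v$ and $\lambda_{(1,v)}=p\rho_v$. These numbers are rational when $p$ and the coefficients of $L$ are.

**Actions.** The actions of $M$ are the rules $(q,c)$. Each rule has formulas for the new stack values:

$$\xi'=\beta\xi-3c,\quad\zeta'=\frac{\zeta+3c'}{\beta}\quad\text{if }c\ge1,\qquad\qquad\xi'=\frac{\zeta+3}{\beta},\quad\zeta'=0\quad\text{if }c=0.$$

These formulas define functions on all configurations, including those where the rule does not apply. For $v\in D$, obtain $v'$ by substituting $\zeta'$ for $\zeta$ and $q'$ for the state. Since $1+3c'\le\beta$, the combination $v'$ has norm at most $1$. Define

$$G^{q,c}_{b,v}=v'-(\xi'-b)^2+2(\chi_q-1)-\mathbf 1_{c=0}\,\beta^2\xi^2.$$

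This function has the form of the left-hand side of (3):

- If $c\ge1$, take $p=(3c+b)/\beta\in[0,1]$ and $L=v'+2(\chi_q-1)$, of norm at most $5$.
- If $c=0$, take $p=0$ and $L=v'+2(\chi_q-1)-(\xi'-b)^2$. The last square has norm at most $(1/\beta+|3/\beta-b|)^2\le1$, so $L$ has norm at most $6$.

In both cases the norm is below $12\le3\beta^2/4$. Let the distribution $\lambda$ from (3) be the transition distribution of action $(q,c)$ at state $(b,v)$.

**The applicable rule attains the maximum.** Let $C\to C'$. For the rule that applies to $C$, we have $G^{q,c}_{b,v}(C)=e(C')_{(b,v)}\ge-2$.

Now let $(q,c)$ be any other rule. Let $c_0$ be the first letter of $\alpha$, with $c_0=0$ if $\alpha$ is empty. Then $\beta\xi\in[3c_0,3c_0+1)$, and at least one of the following cases occurs.

- The state of $C$ is not $q$. Then $2(\chi_q-1)=-4$.
- We have $c\ge1$ and $c\ne c_0$. Then $|\beta\xi-3c-b|\ge2$, so $-(\xi'-b)^2\le-4$.
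- We have $c=0$ and $c_0\ge1$. Then $-\beta^2\xi^2\le-9$.

Since $v'\le1$ and all other terms are nonpositive, $G^{q,c}_{b,v}(C)\le-3$. Hence $\beta^2\,\Phi(e(C))=e(C')$.

The map $\Phi$ commutes with positive scalars, so

$$\Phi^t(e(C_0))=\beta^{-2t}e(C_t).$$

Take $s_0=(0,\chi_{q_f})$. Then $e(C)_{s_0}=\chi_{q_f}-\xi^2$, which has the required sign because $\xi<1$. ∎

The lemma has two direct consequences. Problem (a) below is posed in [2, §5]. Problem (b) is studied in [14], which proves it decidable in special cases.

**Corollary 5.2.**

*(a) It is EXPTIME-complete to decide, given an MDP with rational rewards, a horizon in binary and a threshold, whether some scheduler's expected total reward within the horizon reaches the threshold.*

*(b) It is undecidable whether $\Psi^t(y)=y'$ for some $t$, given rational vectors $y,y'\in[0,1]^S$ and the maximal-reachability Bellman operator $\Psi$ of an MDP without end components.*

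*Proof.* (a) Value iteration gives the upper bound. For hardness, take a sweeping machine for an EXPTIME-complete language, and let $y=e(C_0)$. Give action $a$ at $s$ the reward $\sum_{s'}P(s,a,s')y_{s'}-y_s$. Expected rewards telescope, so the optimum from $s_0$ at horizon $t$ is $\Phi^t(y)_{s_0}-y_{s_0}$. Let $t$ be the machine's time bound, and use the threshold $-y_{s_0}$.

(b) Take a universal sweeping machine. For all $(b,v)$, replace $G^{q_f,0}_{b,v}$ by $2(\chi_{q_f}-1)-\beta^2\xi^2$. This again has the form (3). It is $0$ when the rule $(q_f,0)$ applies and at most $-4$ otherwise.

The simulation is thus unchanged until that rule first applies, which happens if and only if the machine accepts. The next iterate is then the zero vector. No $e(C)$ is zero, so $\Phi^t(e(C_0))=0$ for some $t$ if and only if the machine accepts.

Finally, let each step go to a target with probability $\frac14$, go to a sink with probability $\frac14$, and follow $M$ otherwise. The resulting operator $\Psi=\frac12\Phi+\frac14$ satisfies

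$$\Psi^t\bigl(\tfrac12+\tfrac14e(C_0)\bigr)=\tfrac12+2^{-t-2}\,\Phi^t(e(C_0)).$$

Take $y=\frac12+\frac14e(C_0)$, and let $y'$ be the constant vector $\frac12$. ∎

### 5.2 Equality of Solutions

We now package $M$ as an open MDP. The number of steps becomes the collected reward, and the encoded values become variances, which convex utilities detect.

Let $y=e(C_0)$ and $\theta_s=\frac12+\frac14y_s\in[0,1]$. The roMDP $\mathcal A_y\colon1\to1$ starts at $s_0$ and proceeds in rounds. In a round at state $s$ it tosses a fair coin.

- On heads it collects reward $1$. The scheduler picks an action of $M$, and the next round starts at the resulting state.
- On tails it collects a final reward and exits. That reward is $0$ or $2$ with probability $\theta_s/2$ each, and $1$ otherwise.

Let $\mathcal B\colon1\to1$ be the Markov chain built in the same way from a single state with $\theta=\frac12$. It does not depend on the machine or on its input. Both roMDPs are terminating. Their rewards can be taken in $\{0,1\}$, by using two positions for reward $2$.

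Let $u$ be polygonal, and put

$$\gamma_t=\tfrac12\bigl(u(t)+u(t+2)\bigr)-u(t+1),$$

which is nonnegative by convexity. Under any scheduler $\sigma$, the run stops in round $t\ge0$ with probability $2^{-t-1}$. If it stops there at state $s$, its expected utility is $u(t+1)+\theta_s\gamma_t$. Writing $X$ for the total reward, we obtain

$$\mathbb E^\sigma_{\mathcal A_y}[u(X)]-\mathbb E_{\mathcal B}[u(X)]=\sum_{t\ge0}2^{-t-3}\,\gamma_t\,m^\sigma_t.\tag{4}$$

Here $m_t^\sigma$ is the expectation of $y$ at the state of round $t$, conditioned on reaching that round. All sums converge because $u$ grows at most linearly.

The coin ignores states and actions. So, conditioned on reaching round $t$, the process is $M$ under a scheduler, and every scheduler of $M$ arises in this way. Backward induction gives

$$\max_\sigma m^\sigma_t=\Phi^t(y)_{s_0}.\tag{5}$$

**Theorem 5.3 (undecidability).** *For rational open MDPs, equality and order under $\mathcal V$ are $\Pi^0_1$-complete. Hardness holds when the right-hand side is the fixed Markov chain $\mathcal B$ and the left-hand side is a terminating roMDP $1\to1$ with two actions and rewards in $\{0,1\}$.*

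*Proof.* By Theorem 4.4, a failure of order or equality is witnessed by a rational test. By Proposition 2.4, each test can be checked effectively. Both relations are therefore in $\Pi^0_1$.

For hardness, take a universal sweeping machine. Suppose it does not accept from $C_0$. By (5) and Lemma 5.1, every $m_t^\sigma$ is negative. So (4) is nonpositive for all $\sigma$ and all polygonal $u$. No test favors $\mathcal A_y$, and Theorem 4.4 gives $\mathcal V(\mathcal A_y)\le\mathcal V(\mathcal B)$.

Suppose instead that $C_t$ is accepting. Take $u(x)=\max\{x,(x+t+1)/2\}$. Then $\gamma_t>0$, and $\gamma_{t'}=0$ for $t'\ne t$. By (5), some scheduler makes (4) positive. Hence $\mathcal V(\mathcal A_y)\not\le\mathcal V(\mathcal B)$.

For equality we add an initial choice, as in [6]. Let $\mathcal A'_y$ choose between $\mathcal A_y$ and $\mathcal B$. Its transformer is the pointwise maximum of theirs. So $\mathcal V(\mathcal A'_y)=\mathcal V(\mathcal B)$ if and only if the machine does not accept. ∎

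All fully abstract solution functors induce the same equality. None of them, therefore, has computable normal forms. Likewise, no recursively enumerable equational theory of rational string diagrams is sound and complete for this equality.

Nondeterminism on one side is necessary. For two rational Markov chains, Corollary 4.6 reduces equality to comparing the generating functions of their rewards. After scaling the rewards to integers, these are computable rational functions.

### 5.3 Diagrams with Sharing

The algorithm of [15] gains its speed by reusing the solutions of repeated components. Accordingly, a *diagram with sharing* is a list of definitions $X_1,\dots,X_k$. Each $X_d$ is an explicit rational open MDP, or is $X_a;X_b$ or $X_a\oplus X_b$ with $a,b<d$. Its *optimum* is $\mathrm{Opt}(X_k,i,j)$ for a specified entrance and exit.

**Theorem 5.4.** *Deciding whether one diagram with sharing has a greater optimum than another is 2EXPTIME-complete. Hardness holds for terminating rightward diagrams with rewards in $\{0,1\}$ and interfaces of bounded size.*

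*Proof.* For the upper bound, expand both diagrams to exponential size and apply Proposition 2.4.

For hardness, take a language in 2EXPTIME and an input word. There are a fixed sweeping machine and a number $n\ge1$, polynomial in the input length, such that the word is in the language if and only if $C_t$ is accepting for $t=2^{2^n}-2$. Put $\epsilon=2^{-2^n}$ and

$$u(x)=\max\{x,\,(1-\epsilon)(x+1)\}=(1-\epsilon)(x+1)+\epsilon\,(x-t-1)^+.$$

We realize a test for $u$ with $O(n)$ definitions. Let $\mathcal G_0\colon2\to2$ send entrance $1$ to each exit with probability $\frac12$, and send entrance $2$ to exit $2$, with no rewards. Put $\mathcal G_{d+1}=\mathcal G_d;\mathcal G_d$. From entrance $1$, the chain $\mathcal G_n$ reaches exit $1$ with probability $\epsilon$.

The test $\mathcal T\colon1\to2$ offers two choices. The first goes directly to exit $1$ of $\mathcal T$. The second enters $\mathcal G_n$ at entrance $1$. Exit $1$ of $\mathcal G_n$ leads to exit $2$ of $\mathcal T$. Exit $2$ of $\mathcal G_n$ leads, through a position with reward $1$, to exit $1$ of $\mathcal T$. Thus $\mathcal V_{\mathbf r}(\mathcal T)(\iota_1)=u$.

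For this $u$ we have $\gamma_t=\epsilon/2$, and all other $\gamma_{t'}$ vanish. By (4) and (5),

$$\mathrm{Opt}(\mathcal A_y;\mathcal T,1,1)-\mathrm{Opt}(\mathcal B;\mathcal T,1,1)=2^{-t-4}\,\epsilon\;\Phi^t(y)_{s_0}.$$

By Lemma 5.1, this is positive if and only if the word is in the language. Both diagrams are constructed in polynomial time. ∎

**Remark 5.5.** Theorem 5.4 concerns the comparison of two optima, which is what deciding the optimality of an action requires. Comparison with a rational threshold is EXPTIME-complete for explicit MDPs (Appendix A). For diagrams with sharing, we show only that the threshold problem is EXPTIME-hard and in 2EXPTIME.

## A The Threshold Problem for Explicit MDPs

**Theorem A.1.** *Given a rational roMDP and $\vartheta\in\mathbb Q$, deciding $\mathrm{Opt}(\mathcal A,i,j)\ge\vartheta$ is EXPTIME-complete.*

*Proof.* Membership is Proposition 2.4. For hardness we reduce from *countdown games*, which [7] uses for a related problem on costs.

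A countdown game is a finite graph whose edges carry positive integers. From a configuration $(s,c)$, Player 1 picks a label $d\le c$ of some edge leaving $s$. Player 2 picks an edge $s\xrightarrow{d}s'$, and play continues from $(s',c-d)$. Player 1 wins on reaching $c=0$ and loses if stuck earlier. Deciding the winner from $(s_{\mathrm{in}},N)$ is EXPTIME-complete [10]. We may assume that all labels are at most $N$.

**Payoff functions.** Put $g_{a,b}(x)=\sum_{c=a}^b(x-c)^+$. For constants $\Lambda,\Lambda'$ chosen below and for each label $d$, let

$$h(x)=g_{0,N}(x)+\Lambda x+\Lambda',$$

$$f_0(x)=h(x)-(N-x)^+,\qquad f_d(x)=2h(x)-h(x+d)-(x+d-N)^+.$$

Expanding on $x\ge0$ gives

$$f_0=g_{0,N-1}+(\Lambda+1)x+\Lambda'-N,$$

$$f_d=g_{0,N-d-1}+2g_{N-d+1,N}+(\Lambda-d)x+\Lambda'-\Lambda d-\tfrac{d(d+1)}2.$$

**Realizing the payoffs.** The *value* of a gadget $\mathcal G\colon1\to2$ is the function $\mathcal V_{\mathbf r}(\mathcal G)(\iota_1)_1$.

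A *block* tosses $k$ coins to collect a uniform reward in $\{0,\dots,2^k-1\}$, and then runs the test for $\max\{x,(x+b)/2\}$. Its value is $2^{-k-1}g_{b-2^k+1,b}$ plus an affine function. Every interval above splits into $O(\log N)$ intervals whose lengths are powers of two.

Choose $\Lambda$ and then $\Lambda'$ sufficiently large, both polynomial in $N$. Then $f_0$ and each $f_d$ is a nonnegative combination of $O(\log N)$ block values and one function $x+r$ with $r\ge0$. The last function is the value of a gadget that collects $r$ and takes exit $1$.

Choose a rational $\kappa>0$, of polynomial bit size, that scales the total weight of every combination to at most $1$. Random branching, with the remaining mass sent to exit $2$, gives polynomial-size gadgets with values $\kappa f_0$ and $\kappa f_d$.

**The reduction.** The roMDP starts at $s_{\mathrm{in}}$. At a vertex $s$, the scheduler either enters the gadget for $f_0$ or picks a label $d$ of an edge leaving $s$. In the latter case, with probability $\frac12$ the run enters the gadget for $f_d$. Otherwise it collects $d$ and moves to a uniformly random $d$-successor of $s$.

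Write the value at $s$ as $\kappa W_s$. By Lemma 3.3, $W$ is the least solution of

$$W_s(x)=\max\Bigl\{f_0(x),\ \max_d\bigl(\tfrac12f_d(x)+\tfrac12\operatorname{avg}_{s'}W_{s'}(x+d)\bigr)\Bigr\}.$$

Substituting $h$ for every $W_{s'}$ makes the right-hand side at most $h$. Hence $\Delta_s=h-W_s$ is nonnegative, and

$$\Delta_s(x)=\min\Bigl\{(N-x)^+,\ \min_d\bigl(\tfrac12(x+d-N)^++\tfrac12\operatorname{avg}_{s'}\Delta_{s'}(x+d)\bigr)\Bigr\}.$$

Let $x\le N$ be a natural number. Then $\Delta_s(x)=0$ if and only if $x=N$, or some available $d\le N-x$ has $\Delta_{s'}(x+d)=0$ for all $d$-successors $s'$. By downward induction on $x$, this holds if and only if Player 1 wins from $(s,N-x)$.

So the optimum for exit $1$ is at least $\kappa h(0)$ if and only if Player 1 wins from $(s_{\mathrm{in}},N)$. ∎
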